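\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\pmax}{\|\pi\|_\infty}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Elementary Proofs of the Reweighted Eigenvalue Bounds\\for Bounded-Genus and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kolbe and Spalding-Jamieson that settled the Spielman--Teng conjecture for graphs of orientable genus $g$. The proof covers all reweighted eigenvalues and all vertex weights, and it has an explicit constant: $\lambda_k^*(G,\pi)\le32(g+k+k)\pmax$. It uses only linear algebra and Euler's formula, whereas the earlier proofs rest on eigenvalue estimates for Riemannian surfaces.

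We also reprove their second main bound, $\lambda_k^*(G,\pi)\lesssim h^2k\log^2h\,\pmax$ for $K_h$-minor-free graphs. The only result quoted in that proof is the Lov\'asz local lemma.
\end{abstract}

\section{Introduction}

Guarantees for spectral partitioning on a class of graphs come from upper bounds on the small eigenvalues of the Laplacian $L_G$. For planar graphs with $n$ vertices and maximum degree $\Delta$, Spielman and Teng~\cite{ST} proved $\lambda_2(L_G)\le8\Delta/n$. They conjectured the bounds $O(\Delta g/n)$ for genus $g\ge1$ and $O(\Delta h^{O(1)}/n)$ for $K_h$-minor-free graphs. The strongest results on these questions concern the following quantities.

\begin{definition}[\cite{KLT}; see also {\cite[Observation~1.6]{KS}}]
Let $G=(V,E)$ be a graph, and let $\pi$ be a positive probability distribution on $V$. A weighting $w\in\RR_{\ge0}^E$ is \defn{admissible} if $\sum_{e\ni v}w_e\le\pi(v)$ for all $v$. Let $\lambda_k(w,\pi)$ be the $k$th-smallest eigenvalue of
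\[
(Lf)(v)=\frac1{\pi(v)}\sum_{u:\,uv\in E}w_{uv}\bigl(f(v)-f(u)\bigr).
\]
The \defn{$k$th reweighted eigenvalue} $\lambda_k^*(G,\pi)$ is the maximum of $\lambda_k(w,\pi)$ over admissible $w$.
\end{definition}

The operator $L$ is self-adjoint for $\langle f_1,f_2\rangle_\pi=\sum_v\pi(v)\overline{f_1(v)}f_2(v)$. Its quadratic form is
\[
\cE(f)=\sum_{uv\in E}w_{uv}\|f(u)-f(v)\|^2,
\]
and we use this notation for vector-valued $f$ too. Admissibility gives $\cE(f)\le2\|f\|_\pi^2$, so $\lambda_k(w,\pi)\le2$. As in~\cite{KS}, graphs are simple and connected. The symbol $\lesssim$ hides an absolute constant.

Kelner~\cite{Kelner} approached the genus conjecture through circle packings. Biswal, Lee, and Rao~\cite{BLR} proved the minor-free conjecture using flows, and Kelner, Lee, Price, and Teng~\cite{KLPT} extended their method to higher eigenvalues. Amini and Cohen-Steiner~\cite{ACS} obtained the right dependence on $g$ and $k$ for bounded degree, by transferring a theorem of Hassannezhad~\cite{Has} from surfaces to graphs. Kolbe and Spalding-Jamieson~\cite{KS} then proved the two theorems below, the first with an unspecified constant. Independently, Zhan and Zhou~\cite{ZZ} deduced the Laplacian and Steklov versions of the first from Hassannezhad's theorem.

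\begin{theorem}\label{thm:genus}
If $G$ has $n$ vertices and orientable genus at most $g$, then for all positive probability distributions $\pi$ and all $2\le k\le n$,
\[
\lambda_k^*(G,\pi)\le32(g+2k)\pmax.
\]
\end{theorem}

\begin{theorem}\label{thm:minor}
If $G$ has $n$ vertices and no $K_h$ minor, where $h\ge3$, then for all positive probability distributions $\pi$ and all $2\le k\le n$,
\[
\lambda_k^*(G,\pi)\lesssim h^2k\log^2h\,\pmax.
\]
\end{theorem}

Taking $\pi$ uniform and $w_e=1/(\Delta n)$ in Theorem~\ref{thm:genus} gives $\lambda_k(L_G)\le32\Delta(g+2k)/n$, which contains the genus conjecture. Our contribution is an elementary proof of each theorem. Table~\ref{tab:inputs} compares the tools required.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{8.6cm}l@{}}
\toprule
& \textbf{Tools behind the proof in~\cite{KS}} & \textbf{Result quoted here}\\
\midrule
Theorem~\ref{thm:genus} & Degree reduction, the transfer principle~\cite{ACS}, and the surface bound~\cite{Has}, which uses uniformization & Euler's formula\\[3pt]
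Theorem~\ref{thm:minor} & Optimal padded decompositions~\cite{CF}, subset flows, expander decomposition, a Bourgain-type embedding, reduction to uniform $\pi$, and the local lemma & The local lemma\\
\bottomrule
\end{tabular}
\caption{What the proofs depend on.}\label{tab:inputs}
\end{table}

\subsection{Technical Overview}

\paragraph{Bounded-Genus Graphs}
We place unit complex numbers on the edges so that the resulting magnetic Laplacian has $m+1-g$ eigenvalues of size $O(m\pmax)$. The numbers are chosen greedily as the edges are inserted, and the eigenvalues come from a dimension count. We then remove the phases by replacing each vector $z$ of the spectral embedding with the matrix $zz^*/\|z\|$.

The first step is modelled on the Riemann--Roch inequality, in its interpretation as a count of magnetic ground states~\cite{AC}. The form used in the count is a version of Thurston's area form for cone surfaces~\cite{Thurston}. In the second step, the use of rank-one matrices as test functions follows Bourguignon, Li, and Yau~\cite{BLY}, and inequality~\eqref{eq:rankone} is a rank-one case of an inequality of Araki and Yamagami~\cite{AY}. Earlier work on magnetic fields and eigenvalue sums includes~\cite{ELV}. None of these results is assumed below.

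\paragraph{Minor-Free Graphs}
We find vertex lengths that split any set into smaller, well-separated pieces, and we apply this recursively, as Lipton and Tarjan~\cite{LT} did with separators. The recursion replaces the subset flows and the expander decomposition of~\cite{KS}. The lengths come from the duality of Biswal, Lee, and Rao~\cite{BLR} and the congestion bound of~\cite{KS}, which builds on Korhonen and Lokshtanov~\cite{KL}. We keep their argument for that bound and give it in full. In place of padded decompositions, we use a direct argument with clique models. It adapts the separator method of Alon, Seymour, and Thomas~\cite{AST}, as developed in~\cite{PRS,Le,CLS,Lin}.

\section{Bounded-Genus Graphs}

A \defn{dart} at $v$ is an ordered pair $a=(v,u)$ with $uv\in E$. Its reverse is $a'=(u,v)$, and we put $w_a=w_{uv}$. A system of \defn{phases} assigns a unit complex number $\sigma_a$ to each dart, with $\sigma_{a'}=\sigma_a^{-1}$. Its \defn{magnetic Laplacian} is
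\[
(L_\sigma f)(v)=\frac1{\pi(v)}\sum_{u:\,uv\in E}w_{uv}\bigl(f(v)-\sigma_{vu}f(u)\bigr).
\]
This operator is self-adjoint, with $\langle f,L_\sigma f\rangle_\pi=\sum_{uv\in E}w_{uv}|f(v)-\sigma_{vu}f(u)|^2$. The genus enters only through the next statement, which is proved in Section~\ref{sec:phases}.

\begin{proposition}[Small magnetic eigenvalues]\label{prop:magnetic}
Let $G$ have orientable genus at most $g$, let $w$ be positive and admissible, and let $m\ge1$ be an integer with $8m\pmax\le1$. For some phases $\sigma$, at least $m+1-g$ eigenvalues of $L_\sigma$ are at most $8m\pmax$.
\end{proposition}

To return to $L$, we use a standard variational argument in the style of Kr\"oger~\cite{Kroger}.

\begin{lemma}[Test maps]\label{lem:test}
Let $F$ map $V$ to a finite-dimensional inner product space. Suppose that
\[
\sum_v\pi(v)\|F(v)\|^2\ge2k
\qquad\text{and}\qquad
\sum_v\pi(v)|\langle M,F(v)\rangle|^2\le\|M\|^2\quad\text{for all }M.
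\]
Then $\lambda_k(w,\pi)\le\cE(F)/k$.
\end{lemma}

\begin{proof}
Expand $F(v)=\sum_j\phi_j(v)M_j$ in a real orthonormal eigenbasis $\phi_1,\dots,\phi_n$ of $L$, ordered by eigenvalue. By Cauchy--Schwarz and the second hypothesis,
\[
\|M_j\|^2=\sum_v\pi(v)\phi_j(v)\langle M_j,F(v)\rangle\le\|M_j\|,
\]
so $\|M_j\|\le1$. The first hypothesis says $\sum_j\|M_j\|^2\ge2k$, so the indices $j>k$ contribute at least $k$ to this sum. Hence $\cE(F)=\sum_j\lambda_j(w,\pi)\|M_j\|^2\ge k\lambda_k(w,\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Put $m=g+2k$ and $\Lambda=8m\pmax$. We must show $\lambda_k(w,\pi)\le4\Lambda$ for admissible $w$. We may assume $\Lambda\le1$, since $\lambda_k(w,\pi)\le2$, and by continuity we may assume that $w$ is positive. Proposition~\ref{prop:magnetic} gives orthonormal eigenfunctions $f_1,\dots,f_{2k}$ of some $L_\sigma$ with eigenvalues at most $\Lambda$. The vectors $z_v=(f_1(v),\dots,f_{2k}(v))^\top$ satisfy
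\[
\sum_v\pi(v)z_vz_v^*=I_{2k},
\qquad
\sum_{uv\in E}w_{uv}\|z_v-\sigma_{vu}z_u\|^2\le2k\Lambda.
\]
Define $F(v)=z_vz_v^*/\|z_v\|$, with $F(v)=0$ if $z_v=0$, and give matrices the Frobenius inner product. Then $\|F(v)\|=\|z_v\|$ and $|\langle M,F(v)\rangle|\le\|Mz_v\|$. Since $\sum_v\pi(v)\|z_v\|^2=2k$ and $\sum_v\pi(v)\|Mz_v\|^2=\|M\|^2$, Lemma~\ref{lem:test} applies.

For an edge $uv$, write $r=\|z_u\|$, $s=\|z_v\|$, and $|z_u^*z_v|=rst$ with $0\le t\le1$. As $1-t^2\le2(1-t)$,
\begin{equation}\label{eq:rankone}
\begin{aligned}
\|F(u)-F(v)\|^2&=(r-s)^2+2rs(1-t^2)\\
&\le2\bigl((r-s)^2+2rs(1-t)\bigr)\le2\|z_v-\sigma_{vu}z_u\|^2.
\end{aligned}
\end{equation}
Thus $\cE(F)\le4k\Lambda$, and $\lambda_k(w,\pi)\le4\Lambda$.
\end{proof}

\subsection{Choosing the Phases}\label{sec:phases}

We now work under the hypotheses of Proposition~\ref{prop:magnetic}.

\paragraph{Angles.}
Order the vertices $v_1,\dots,v_n$ so that each vertex after the first has an earlier neighbor. Cut this list into $m$ \defn{blocks}, ending the $j$th block when the total mass first reaches $j/m$. Each block has mass at least $1/m-\pmax\ge7/(8m)$, and so has more than one vertex. Let $\tau=6.28\ldots$ be the angle of a full turn. For $v$ in a block $B$, set $\theta_v=\tau\,\pi(v)/\pi(B)$, so the angles in each block sum to $\tau$. We have $0<\theta_v/2\le8m\pi(v)\cdot\tau/14\le\tau/14$. Since $\tan(\tau/14)<1/2$, convexity of the tangent gives
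\begin{equation}\label{eq:cot}
\cot(\theta_v/2)\ge\frac1{4m\pi(v)}.
\end{equation}

\paragraph{Faces.}
Fix a cellular embedding of $G$ in an orientable surface of genus at most $g$. Order the darts at each vertex by going around it from an arbitrary first dart. Let $\rho$ send each dart to the next one at its vertex, and the last to the first. For $S\subseteq E$, let $\iota_S$ reverse the darts of $S$ and fix all other darts. The \defn{faces of $S$} are the cycles of the permutation $\rho\circ\iota_S$.

The empty set has one face for each vertex, consisting of the darts there. The faces of $E$ are those of the embedding, so by Euler's formula there are at least $|E|-n+2-2g$ of them~\cite{MT}. Adding an edge with darts $a,a'$ to $S$ multiplies $\rho\circ\iota_S$ by the transposition $(a\ a')$. If $a$ and $a'$ were in different faces, these faces \defn{merge}. Otherwise their face \defn{splits} into one containing $a$ and one containing $a'$.

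\paragraph{Currents.}
Given phases, a \defn{current} is a complex vector $\omega$ indexed by darts, with $\omega_a=-\sigma_a\omega_{a'}$ for all $a$. The currents form a space of dimension $|E|$. Let $\dv\omega(v)$ be the sum of $\omega$ over the darts at $v$. Define a matrix $K$ indexed by darts by
\[
(K\omega)_a=\ii\cot(\theta_v/2)\dv\omega(v)+\sum_{b<a}\omega_b-\sum_{b>a}\omega_b
\qquad(a\text{ at }v),
\]
where $b$ ranges over the darts at $v$. This matrix is skew-Hermitian.

Call a face $\Gamma$ of $S$ \defn{flat} if
\begin{equation}\label{eq:flat}
\prod_{\substack{a\in\Gamma\\ a\text{ a dart of }S}}\sigma_a
=\prod_{\substack{v\in V\\ \text{the first dart at $v$ is in }\Gamma}}\ee^{\ii\theta_v}.
\end{equation}

\begin{lemma}[The current of a flat face]\label{lem:face}
For each flat face $\Gamma$ of $S$, there is a current $\omega$ supported on $S$ such that:
\begin{enumerate}
\item[(i)] $\eta^*K\omega=0$ for every current $\eta$ supported on $S$;
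\item[(ii)] $\dv\omega(v)\ne0$ if the first dart at $v$ is in $\Gamma$;
\item[(iii)] $\omega_a\ne0$ if $a$ is a dart of $S$ with $a\in\Gamma$ and $a'\notin\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following equations for two vectors $x,y$ indexed by darts:
\[
y_a=\begin{cases}\sigma_ax_{a'}&\text{if $a$ is a dart of $S$,}\\x_a&\text{otherwise,}\end{cases}
\qquad
x_{\rho(a)}=\begin{cases}\ee^{\ii\theta_v}y_a&\text{if $a$ is the last dart at $v$,}\\y_a&\text{otherwise.}\end{cases}
\]
They say that from a dart $b$ to the next dart $\rho(\iota_S(b))$ of its face, $x$ is multiplied by $\sigma_b^{-1}$ if $b$ is a dart of $S$, and also by $\ee^{\ii\theta_v}$ if the next dart is first at $v$. By~\eqref{eq:flat}, these factors have product $1$ around $\Gamma$. So there is a solution with $|x|=1$ on $\Gamma$ and $x=0$ elsewhere. Put $\omega=y-x$. The first equation shows that $\omega$ is a current supported on $S$, and that (iii) holds.

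Number the darts at $v$ as $1,\dots,r$. Then $y_j=x_{j+1}$ for $j<r$, and $x_1=\ee^{\ii\theta_v}y_r$. Telescoping gives $\dv\omega(v)=y_r-x_1=(\ee^{-\ii\theta_v}-1)x_1$, which proves (ii). Since $\ii\cot(\theta/2)=(1+\ee^{\ii\theta})/(1-\ee^{\ii\theta})$, telescoping also gives
\[
(K\omega)_j=(x_1+y_r)+(x_j-x_1)-(y_r-y_j)=x_j+y_j.
\]
On the darts of $S$ we have $(x+y)_a=\sigma_a(x+y)_{a'}$, while $\eta_a=-\sigma_a\eta_{a'}$. The two darts of each edge of $S$ therefore cancel in $\eta^*(x+y)$, which proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:magnetic}]
We first choose the phases and a large space of currents on which $\omega^*K\omega=0$. Start with $S=\emptyset$ and insert the edges one at a time, fixing the phases of each edge when it is inserted. At some steps we record a current from Lemma~\ref{lem:face} that is nonzero on the newest edge.

For $j=2,\dots,n$, insert an edge from $v_j$ to an earlier vertex, with phase $1$. Each insertion is a merge, after which the darts at $v_1,\dots,v_j$ form one face. If $v_j$ ends a block, this face is flat, and we record its current. The new edge is the only edge of $S$ at $v_j$, so the current is nonzero on it by (ii). This records $m$ currents and leaves one face.

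Now insert the other $|E|-n+1$ edges. If $t$ of these insertions are merges, we finish with $|E|-n+2-2t$ faces, so $t\le g$. At a split, the face containing the new dart $a$ does not contain $a'$. We can therefore choose $\sigma_a$ to make this face flat. We record its current, which is nonzero on the new edge by (iii). At a merge we use phase $1$.

Each recorded current is nonzero on an edge where all earlier ones vanish. Their span $W$ thus has
\begin{equation}\label{eq:dim}
\dim W\ge m+|E|-n+1-g.
\end{equation}
By (i), $\eta^*K\omega=0$ whenever $\eta$ was recorded no later than $\omega$. As $K$ is skew-Hermitian, the same holds in the other order. Hence $\omega^*K\omega=0$ for every $\omega\in W$.

In $\omega^*K\omega$, the darts at $v$ contribute $\ii\cot(\theta_v/2)|\dv\omega(v)|^2$ plus a term of modulus at most $(\sum_{a\text{ at }v}|\omega_a|)^2$. Using~\eqref{eq:cot}, then Cauchy--Schwarz and admissibility, we get
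\begin{equation}\label{eq:div}
\sum_v\frac{|\dv\omega(v)|^2}{\pi(v)}
\le4m\sum_v\Bigl(\sum_{a\text{ at }v}|\omega_a|\Bigr)^2
\le4m\pmax\sum_a\frac{|\omega_a|^2}{w_a}
\qquad(\omega\in W).
\end{equation}

For $f\in\CC^V$, define the current $(\nabla f)_{vu}=w_{uv}(f(v)-\sigma_{vu}f(u))$. If $\nabla f\in W$, then~\eqref{eq:div} reads
\[
\|L_\sigma f\|_\pi^2\le8m\pmax\langle f,L_\sigma f\rangle_\pi.
\]
This fails for every nonzero $f$ in the span $U$ of the eigenfunctions with eigenvalue greater than $8m\pmax$. So $\nabla$ maps $U$ injectively into the currents modulo $W$, and~\eqref{eq:dim} gives $\dim U\le n-(m+1-g)$.
\end{proof}

\section{Minor-Free Graphs}

From now on $G$ is $K_h$-minor-free. For $\ell\colon V\to\RR_{\ge0}$, give each edge $uv$ the length $\ell(u)+\ell(v)$, and let $d_\ell$ be the shortest-path distance. A family of vertex sets is \defn{$\ell$-separated} if any two of them are at distance greater than $1$. We derive Theorem~\ref{thm:minor} from the following statement, which does not involve $k$ and is proved in Section~\ref{sec:split}.

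\begin{proposition}[Splitting]\label{prop:split}
Let $U\subseteq V$ have $\pi(U)\ge2\pmax$, and let $0<\varepsilon<1$. There is an $\ell$ with $\|\ell\|_2\lesssim\varepsilon^{-2}h\log h$ and an $\ell$-separated family of nonempty subsets of $U$, each of mass at most $\frac78\pi(U)$, whose total mass is at least $(1-\varepsilon)\pi(U)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
Fix an admissible $w$ and put $\mu=1/(4k)$. We may assume $2\pmax\le\mu$, since $\lambda_k(w,\pi)\le2$. Start with the family $\{V\}$. While some member $U$ has mass greater than $\mu$, replace it by the subsets from Proposition~\ref{prop:split}, applied with
\[
\varepsilon_U=\tfrac1{80}\bigl(\mu/\pi(U)\bigr)^{1/5}.
\]
Call the resulting lengths $\ell_U$. Below, $U$ ranges over the sets that were split.

The sets $U$ containing a given vertex $v$ have masses above $\mu$, each at most $\frac78$ of the one before. So $\sum_{U\ni v}\varepsilon_U\le\frac1{80}\sum_{j\ge0}(7/8)^{j/5}\le\frac12$. Averaging over $v$ gives
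\[
\sum_U\varepsilon_U\pi(U)\le\frac12,
\qquad\text{and hence}\qquad
\sum_U\varepsilon_U^{-4}=\frac{80^5}{\mu}\sum_U\varepsilon_U\pi(U)\lesssim k.
\]
The pointwise maximum $\ell=\max_U\ell_U$ therefore has $\|\ell\|_2^2\lesssim kh^2\log^2h$. The final sets $X_1,\dots,X_r$ are $\ell$-separated, have mass at most $\mu$ each, and have total mass at least $\frac12$.

Define $F=(F_1,\dots,F_r)$ by
\[
f_j(v)=\max\{0,1-2d_\ell(v,X_j)\},
\qquad
F_j=\frac{f_j}{\max\{\sqrt\mu,\|f_j\|_\pi\}}.
\]
The $F_j$ have disjoint supports, and $\pi(X_j)/\mu\le\|F_j\|_\pi^2\le1$. This gives both hypotheses of Lemma~\ref{lem:test}. Along an edge $uv$, at most two coordinates of $F$ change, each by at most $2(\ell(u)+\ell(v))/\sqrt\mu$. By admissibility,
\[
\lambda_k(w,\pi)\le\frac{\cE(F)}k
\le\frac{16}{k\mu}\sum_{uv\in E}w_{uv}\bigl(\ell(u)^2+\ell(v)^2\bigr)
\le64\pmax\|\ell\|_2^2\lesssim h^2k\log^2h\,\pmax.\qedhere
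\]
\end{proof}

\subsection{A Proof of the Splitting Proposition}\label{sec:split}

We need the Lov\'asz local lemma in its symmetric form~\cite{AS}: if each of finitely many events has probability at most $\beta$ and is mutually independent of all but at most $D$ of the others, and $\ee\beta(D+1)\le1$, then with positive probability none of them occurs. The first lemma and its proof are those of~\cite{KL,KS}, phrased in terms of a random path.

\begin{lemma}\label{lem:congestion}
Draw vertices $x,y$ independently from a distribution $q$, and then draw an $x$--$y$ path $P$ from a distribution depending on $(x,y)$. Then $\sum_v\Pr[v\in P]^2>1/(100h^2)$.
\end{lemma}

\begin{proof}
Form $H_0$ from $K_h$ by replacing each vertex with a path on $h-1$ vertices, one for each incident edge. Subdivide every edge of $H_0$ twice to get $H$. Then $H$ has at most $9h^2/2$ edges, and each edge shares an endpoint with at most four edges, itself included.

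Map the vertices of $H$ to $V$ independently according to $q$. Orient each edge of $H$ and independently draw a path between the images of its ends. For two edges with no common endpoint, call it a bad event if their paths meet. These paths are independent copies of $P$, so the event has probability at most $\sum_v\Pr[v\in P]^2$. It is mutually independent of all but at most $8|E(H)|\le36h^2$ bad events, itself included. If the lemma fails, then since $36\ee<100$, some outcome has no bad event.

In that outcome, for $a\in V(H_0)$, let $B_a$ be the union of the paths of the edges of $H$ at $a$. These sets are connected and pairwise disjoint. For $ab\in E(H_0)$, the path of the middle edge joins $B_a$ to $B_b$, and it avoids all other sets $B_c$ and all other middle paths. So $H_0$, and hence $K_h$, is a minor of $G$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $p$ be a probability distribution on $V$ with $\|p\|_\infty\le\frac12$. There is an $\ell$ with $\|\ell\|_2\le480h$ such that every set $A$ with $p(A)\ge\frac34$ has $d_\ell$-diameter at least $1$.
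\end{lemma}

\begin{proof}
A \defn{routing} is a set $A$ with $p(A)\ge\frac34$, together with an $x$--$y$ path $P_{xy}$ in $G$ for each $(x,y)\in A^2$. Its \defn{load} is the vector $c(v)=\sum_{x,y\in A}p(x)p(y)\mathbf1[v\in P_{xy}]$. Let $\hat c$ be the point of least Euclidean norm in the convex hull of all loads. It is the expected load of a random routing.

Let $X$ be the set of vertices that lie in the random set $A$ with probability at least $\frac23$. Then $\frac34\le p(X)+\frac23(1-p(X))$, so $p(X)\ge\frac14$. Any $x,y\in X$ both lie in $A$ with probability at least $\frac13$. Draw $x,y$ independently from $p$ conditioned on $X$, draw the routing conditioned on $x,y\in A$, and take $P=P_{xy}$. Then $\Pr[v\in P]\le4^2\cdot3\,\hat c(v)$, so $\|\hat c\|_2\ge1/(480h)$ by Lemma~\ref{lem:congestion}.

Put $\ell=\hat c/\|\hat c\|_2^2$. Minimality of $\hat c$ gives $\langle\ell,c\rangle\ge1$ for every load $c$. Given $A$, apply this to a routing by shortest paths. Some $x,y\in A$ then have $\sum_{v\in P_{xy}}\ell(v)\ge1$. If $x\ne y$, then $d_\ell(x,y)\ge1$. If $x=y$, then $x$ is at distance at least $1$ from every other vertex, and $|A|\ge2$.
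\end{proof}

Given $\ell$, call a probability distribution $p$ on $V$ \defn{$\varepsilon$-expanding} if
\[
p\bigl(V\setminus(S\cup T)\bigr)\ge\varepsilon\min\{p(S),p(T)\}
\qquad\text{whenever }d_\ell(S,T)>1.
\]

\begin{lemma}\label{lem:ball}
For $0<\varepsilon<1$ there is an $R=R(h,\varepsilon)\lesssim\varepsilon^{-2}\log h$ such that, for every $\ell$ and every $\varepsilon$-expanding $p$, some closed ball of radius $R$ has mass at least $\frac78$.
\end{lemma}

\begin{proof}
Put $N=\lceil8h^2/\varepsilon\rceil$. It is enough to find a ball of radius $2$ and mass at least $1/(hN^2)$. Indeed, let $Q_r$ be the ball of radius $r$ with the same center. As long as $p(Q_{r+1})<\frac78$, expansion applied to $Q_r$ and $V\setminus Q_{r+1}$ gives $p(Q_{r+1})\ge(1+\varepsilon/8)p(Q_r)$. So the mass reaches $\frac78$ within $O(\varepsilon^{-1}\log(hN^2))\lesssim\varepsilon^{-2}\log h$ steps.

A \defn{configuration} consists of disjoint sets $C,B_1,\dots,B_t\subseteq V$, with $t\ge0$, such that:
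\begin{itemize}
\item the $B_i$ are nonempty, connected, and pairwise adjacent, so $t<h$;
\item every edge leaving $C$ ends in some $B_i$;
\item the collar of each $B_i$ has mass at most $1/N$.
\end{itemize}
Here the \defn{collar} of $B_i$ is the set of vertices of $C$ reachable from $B_i$ by a path of length at most $1$ whose vertices after the first lie in $C$.

The collars have total mass at most $\varepsilon/(8h)$, and the rest of $C$ is at distance greater than $1$ from $V\setminus C$. By expansion, every configuration is either \defn{small}, with $p(C)\le1/(4h)$, or \defn{large}, with $p(C)\ge1-1/(8h)$. The configuration with $C=V$ is large. Choose a large configuration with $|C|$ minimum, and discard any $B_i$ with no neighbor in $C$. Let $A_i$ be the set of neighbors of $B_i$ in $C$, and let $d_i\colon C\to[0,\infty]$ be the distance to $A_i$ within $G[C]$.

Fix $i$. For some integer $0\le j<N$, the layer $\{j<d_i\le j+1\}$ has mass at most $1/N$. Consider moving $\{d_i\le j\}$ from $C$ to $B_i$. The enlarged $B_i$ is connected. Its collar lies in that layer, because all of $A_i$ was moved, and the other collars can only shrink. The result is a configuration with smaller $|C|$, so it is small. Hence $p(\{d_i>N-1\})\le1/(4h)$.

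This holds for each $i$, and $t/(4h)<p(C)$. So some $x\in C$ has $d_i(x)\le N-1$ for all $i$. Let $B$ consist of $x$ and a shortest path in $G[C]$ from $x$ to each $A_i$, and let $B^+=\{v:d_\ell(v,B)\le1\}$. If $p(B^+)\le1/N$, then $C\setminus B,B_1,\dots,B_t,B$ is a configuration that is not small, contrary to minimality. So $p(B^+)>1/N$. The vertices of each of the $t$ paths fall into at most $N$ groups of diameter at most $1$. Thus $B^+$ is covered by $hN$ balls of radius $2$, and one of them has mass at least $1/(hN^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $p$ be $\pi$ conditioned on $U$, so that $\|p\|_\infty\le\frac12$. Take $R$ from Lemma~\ref{lem:ball}, and let $\ell$ be $3R$ times the function from Lemma~\ref{lem:spread}. Then $\|\ell\|_2\lesssim\varepsilon^{-2}h\log h$, and every ball of radius $R$ has $p$-mass less than $\frac34$.

Start with $Y=U$, and repeat the following while $p(Y)>\frac78$. Since $(\frac78)^2>\frac34$, Lemma~\ref{lem:ball} shows that $p$ conditioned on $Y$ is not $\varepsilon$-expanding. So there are $S,T\subseteq Y$ with
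\[
d_\ell(S,T)>1,\qquad0<p(S)\le p(T),\qquad p\bigl(Y\setminus(S\cup T)\bigr)<\varepsilon p(S).
\]
Output $S$ and replace $Y$ by $T$. Once $p(Y)\le\frac78$, output $Y$ and stop. The output sets are $\ell$-separated, each has $p$-mass at most $\frac78$, and the $p$-mass discarded is at most $\varepsilon\sum_Sp(S)\le\varepsilon$.
\end{proof}

\end{document}
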